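\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The Hirsch Bound Holds up to an Additive Constant\\ for Linear Programs with Few General Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In many linear programs, nearly all constraints are bounds on single variables or on sums over disjoint groups of variables. The feasible region is then a product of simplices, for instance a cube, cut by a small number $m$ of arbitrary hyperplanes. The Hirsch bound is known to hold for a cube cut by one hyperplane, and it fails when $m$ is large.

We prove that the amount by which it can fail is bounded in terms of $m$ alone: such a polytope, of dimension $d$ and with $f$ facets, has graph diameter at most $f-d+C(m)$. No assumption is made on the coefficients. For non-degenerate polytopes we also determine the distance between any two vertices up to an additive constant. The results apply to multidimensional fractional knapsack polytopes and to generalized and axial transportation polytopes.
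\end{abstract}

\section{Introduction}

Linear programs with upper bounds, or with the generalized upper bounds of Dantzig and Van Slyke, have been treated as a class of their own since the early years of the simplex method \cite{d-63,dv-67}. Their variables fall into disjoint groups $I_1,\dots,I_n$, and their constraints are
$$
\begin{array}{rclcl}
\sum\limits_{i\in I_k} x_i &=& 1 &\quad& k=1,\dots,n,\\[2mm]
Ax&=&b,&&\\
x&\geq&0,&&
\end{array}
$$
where $A$ is an arbitrary real matrix with $m$ rows. We call the set of solutions an \emph{$m$-section} of a product of $n$ simplices. If every group has two elements, it is an $m$-section of a cube. General inequalities are covered as well, since a bounded slack variable is one more factor of the product.

The \emph{distance} $\dist(u,v)$ of two vertices of a polytope is the least number of edges in a walk between them, and the largest distance is the \emph{graph diameter}. Hirsch conjectured that a $d$-dimensional polytope with $f$ facets has diameter at most $f-d$ \cite{d-63}. Santos disproved this \cite{s-12}, and the known upper bounds for general polytopes are quasi-polynomial \cite{kk-92}. The Hirsch bound is valid for $0/1$-polytopes \cite{n-89}, dual transportation polyhedra \cite{b-84} and network-flow polytopes \cite{bdf-18}, and there are polynomial bounds for integer matrices with small subdeterminants \cite{bdehn-14}. The hypotheses of these results can be destroyed by a single additional constraint with arbitrary coefficients. The effect of one linking constraint on the diameter is studied in \cite{bgl-23}, with a bound that is quadratic in the diameters of the linked systems.

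The closest result to ours is due to De Loera and Kim \cite[Theorem 2.24]{dk-13}: the intersection of a cube with one hyperplane satisfies the Hirsch bound. This cannot remain true for all $m$, because every polytope is a section of a simplex. The question is then how the \emph{excess} of the diameter over $f-d$ behaves when $m$ is fixed and the number of variables grows. If the dimension is fixed instead, the excess can grow linearly with the number of facets \cite[Section 6]{s-12}. We show that for fixed $m$ it does not grow at all.

\begin{theorem}\label{thm:hirsch}
For every $m$ there is a constant $C(m)$ with the following property. Every $m$-section of a product of simplices that has dimension $d$ and $f$ facets has graph diameter at most $f-d+C(m)$.
\end{theorem}

This is best possible apart from the value of the constant. Santos' polytope has dimension $43$ and $86$ facets, so it is a $42$-section of a simplex. Its $k$-th power is a $42k$-section of a product of simplices with excess at least $k$. Hence $C(m)\geq\lfloor m/42\rfloor$. The constant that our proof gives is very large, so the theorem does not improve the bounds for general polytopes.

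Behind Theorem \ref{thm:hirsch} is a statement on individual pairs of vertices. Let $\delta(u,v)$ be the number of factors of the product in which $u$ and $v$ differ. Call a section \emph{non-degenerate} if each vertex has exactly $n+m$ positive coordinates.

\begin{theorem}\label{thm:dist}
Any two vertices $u,v$ of an $m$-section of a product of simplices satisfy $\dist(u,v)\leq\delta(u,v)+C(m)$. If the section is non-degenerate, then also $\dist(u,v)\geq\delta(u,v)-2m$.
\end{theorem}

We know of no earlier upper bound with leading coefficient one for any $m\geq2$. An exact formula should not be expected: Black and Steiner showed that computing distances is NP-hard already for a cube cut by one halfspace \cite{bs-26}.

After rescaling variables and adding slacks, Theorem \ref{thm:dist} gives the following bounds.

\begin{corollary}
\noindent
\begin{itemize}
\item A fractional knapsack polytope $\{x\in[0,1]^n:Ax\leq b\}$ with $m$ knapsack constraints has diameter at most $n+m+C(m)$.
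\item A generalized transportation polytope $\{x\in\R_{\geq0}^{m\times n}:\sum_j g_{ij}x_{ij}=\alpha_i,\ \sum_i x_{ij}=\beta_j\}$ with arbitrary gains $g_{ij}$ has diameter at most $n+C(m)$.
\item An axial $p{\times}q{\times}n$--transportation polytope has diameter at most $n+C(p+q)$.
\end{itemize}
\end{corollary}

For comparison, the bound of \cite{dkos-09} for axial transportation polytopes is quadratic in $p+q+n$.

Both theorems reduce to the case of a cube, where $\delta(u,v)$ is the number of coordinates in which $u$ and $v$ differ.

\begin{theorem}\label{thm:cube}
For every $m$ there is a constant $C_0(m)$ such that any two vertices $u,v$ of $\{x\in[0,1]^n:Ax=b\}$, with $A\in\R^{m\times n}$, satisfy $\dist(u,v)\leq\delta(u,v)+C_0(m)$.
\end{theorem}

The proof groups columns into classes whose members cannot be told apart by the signs of determinants. Such a class behaves like one long variable: when a member reaches its upper bound, the next one takes its place and no pivot is lost. This handles a constant fraction of the problem at a constant loss. To keep the losses from adding up, we set some classes aside at the start and use them to absorb whatever is left at the end. This follows the pattern of the absorption method of R\"odl, Ruci\'nski and Szemer\'edi \cite{rrs-06}.

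Section 2 collects notation and two geometric tools. In Section 3 we construct edge walks along classes of columns. Section 4 contains the proof of Theorem \ref{thm:cube}, and Section 5 derives Theorems \ref{thm:hirsch} and \ref{thm:dist} from it.

\section{Preliminaries}

Until the end of Section 4, let $Q=\{x\in[0,1]^n:Ax=b\}$, and let $a_1,\dots,a_n\in\R^m$ be the columns of $A$. A coordinate is \emph{fractional} if it lies in $(0,1)$. We call $Q$ \emph{generic} if the entries of $A$ are algebraically independent over $\mathbb Q$ and every vertex has exactly $m$ fractional coordinates. The following reduction is standard.

\begin{proposition}\label{prop:generic}
It suffices to prove Theorem \ref{thm:cube} for generic $Q$.
\end{proposition}

\begin{proof}
We may delete dependent rows and assume that $A$ has rank $m\geq1$. For a point $x^\circ\in(0,1)^n$ in general position, let $Q_\epsilon$ be the section with right-hand side $(1-\epsilon)b+\epsilon Ax^\circ$. For all small $\epsilon>0$, its vertices have exactly $m$ fractional coordinates and are given by the same bases. Letting $\epsilon\to0$ maps them to vertices of $Q$. The map is onto, because $Q_\epsilon\supseteq(1-\epsilon)Q+\epsilon x^\circ$. It sends adjacent vertices into a common face of dimension at most one. Preimages of $u$ and $v$ differ in at most $\delta(u,v)+2m$ coordinates. Finally, the affine space defining $Q_\epsilon$ meets all faces of the cube transversally, so a small perturbation of $A$ does not change the graph.
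\end{proof}

From now on $Q$ is generic. In particular, any $m$ columns are linearly independent. In a \emph{pivot}, one variable leaves its bound, the $m$ fractional variables adjust, and exactly one of these $m+1$ variables arrives at a bound.

Let $\nu(x)$ be the number of coordinates of $x$ that equal $1$. The \emph{waste} of an edge walk from $x$ to $x'$ is its length minus $\nu(x')-\nu(x)$. Waste is additive under concatenation. Since $\nu(v)-\nu(u)\leq\delta(u,v)$, it is enough to find a walk from $u$ to $v$ whose waste is bounded in terms of $m$. We will do so after replacing some variables $x_i$ by $1-x_i$.

\begin{example}
The section $x_1+x_2+x_3=3/2$ of the $3$-cube is a hexagon. Its vertices $(1,\frac12,0)$ and $(0,\frac12,1)$ differ in two coordinates and have distance three. So some waste is unavoidable even for $m=1$. Up to scaling, this is the $2{\times}3$--transportation polytope considered in \cite{bhs-06}.
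\end{example}

Our first tool is the semialgebraic form of the same-type lemma of B\'ar\'any and Valtr \cite{bv-98}. It states the following \cite{bh-12,fglnp-12}; see also \cite[Corollary 1.2]{fps-16}. For each semialgebraic set $\Sigma\subseteq(\R^D)^k$ there is a $\gamma>0$ such that any finite sets $X_1,\dots,X_k\subset\R^D$ have subsets $Y_l\subseteq X_l$ with $|Y_l|\geq\gamma|X_l|$ for which $Y_1\times\dots\times Y_k$ is contained in $\Sigma$ or disjoint from it. We need a weighted version. Signs take values in $\{-,0,+\}$.

\begin{proposition}\label{prop:same}
For each finite list of polynomials on $(\R^D)^k$ there is a $\gamma\in(0,1]$ with the following property. Any finite sets $X_1,\dots,X_k\subset\R^D$ of positively weighted points have subsets $Y_l\subseteq X_l$, each with at least a $\gamma$-fraction of the weight of $X_l$, such that every polynomial in the list has constant sign on $Y_1\times\dots\times Y_k$.
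\end{proposition}

\begin{proof}
Replace each point by a number of copies that is proportional to its weight up to a factor of two. Distinguish the copies by an extra coordinate. For each polynomial $p$, apply the lemma to $\{p>0\}$ and to $\{p<0\}$. Keep the points of which a copy survives.
\end{proof}

The second tool shows that a system of vectors with sum zero can be thinned out without losing much of its ability to cancel other vectors.

\begin{lemma}\label{lem:caps}
Let $K=(1+32D)^D$ and $\kappa=1/(4DK)$. Let $(w_i)$ be finitely many vectors in $\R^D$, not all zero, with sum zero and span $V$. There are a norm on $V$ with $\sum_i\|w_i\|=1$, and at most $K$ disjoint index sets $G_k$, each with $\sum_{i\in G_k}\|w_i\|\geq\kappa$, such that the following holds.

Suppose that \emph{capacities} $h_i\in[0,1]$ satisfy $\sum_{i\in G_k}h_i\|w_i\|\geq 8D\rho>0$ for all $k$. Then every $r\in V$ with $\|r\|\leq\rho$ can be written as
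\[
r=\sum_i t_iw_i\qquad\text{with}\qquad 0\leq t_i\leq h_i\quad\text{and}\quad\sum_i t_i\|w_i\|\leq\|r\|/\rho .
\]
\end{lemma}

We call $\|w_i\|$ the \emph{weight} of $i$, and the sets $G_k$ the \emph{caps}.

\begin{proof}
Give the dual space of $V$ the norm $|\phi|=\sum_i|\phi(w_i)|$. Let $\phi_1,\dots,\phi_{D'}$ be an Auerbach basis, so that $|\phi_l|=1$ and $|\sum_l\alpha_l\phi_l|\geq\max_l|\alpha_l|$. Put $\|w\|=\frac1{D'}\sum_l|\phi_l(w)|$. Then the weights sum to $1$. A functional $\phi$ of norm $1$ with respect to $\|\cdot\|$ has $|\phi|\geq1/D$. As the $w_i$ sum to zero, this gives
\[
\sum_i\max\{\phi(w_i),0\}\geq\frac1{2D}.
\]

By the usual volume bound, the unit sphere of $V$ can be split into at most $K$ parts of diameter at most $1/(8D)$. Group the nonzero $w_i$ by the part containing $w_i/\|w_i\|$, and let the caps be the groups of weight at least $\kappa$. The other groups contribute at most $1/(4D)$ to the sum above. So some $i$ in a cap has $\phi(w_i)\geq\|w_i\|/(4D)$, and then all $i$ in that cap have $\phi(w_i)\geq\|w_i\|/(8D)$.

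It follows that every such $\phi$ has maximum at least $\rho$ on the zonotope $\sum_i[0,h_i]w_i$. The zonotope therefore contains the ball of radius $\rho$. For $r\neq0$, represent $\rho r/\|r\|$ and multiply the coefficients by $\|r\|/\rho$.
\end{proof}

\section{Edge walks along classes of columns}

In this section, we show that a bounded number of suitable classes of variables can be optimized over with bounded waste, however large the classes are. We then use this to gain a constant fraction of any linear objective.

\subsection{A pivot rule for homogeneous families}

A \emph{family} is a list of disjoint nonempty sets of indices, called \emph{classes}. It is \emph{homogeneous} for $c\in\R^n$ if the signs of
\[
\det(a_{i_1},\dots,a_{i_m})\qquad\text{and}\qquad
\det\begin{pmatrix}a_{i_1}&\cdots&a_{i_{m+1}}\\c_{i_1}&\cdots&c_{i_{m+1}}\end{pmatrix},
\]
for indices from distinct classes, depend only on these classes. A \emph{representative} of a class is a nonnegative combination of its vectors $(a_i,c_i)$, with coefficients not all zero. By multilinearity, all choices of representatives give the same signs.

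A vertex $x$ is \emph{adapted} to the family if its $m$ fractional variables lie in $m$ distinct classes. We call these classes \emph{basic}. Any other class is \emph{full} if all its variables equal $1$, and \emph{open} otherwise. This labeling is the \emph{pattern} of $x$.

Given representatives, each nonbasic class has a reduced cost with respect to the basic ones. It is a quotient of two determinants as above, so its sign does not depend on the representatives. The pattern is \emph{optimal} for $c$ if open classes have reduced cost at most $0$ and full classes have reduced cost at least $0$.

\begin{lemma}\label{lem:opt}
Let a family be homogeneous for $c$, and fix a pattern that is optimal for $c$. Let $g\in\ker A$ vanish outside the classes. Suppose that $g\geq0$ on each open class, $g\leq0$ on each full class, and $g\geq0$ or $g\leq0$ on each basic class. Then $c^Tg\leq0$.
\end{lemma}

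\begin{proof}
Represent each class on which $g$ is nonzero by $\sum_i|g_i|(a_i,c_i)$. Then $(0,c^Tg)$ is a sum of representatives with coefficients $\pm1$. Hence $c^Tg$ is the corresponding signed sum of reduced costs, and no term of this sum is positive.
\end{proof}

In particular, suppose that $x$ has an optimal pattern. Then $c^Tz\leq c^Tx$ for all $z\in Q$ that agree with $x$ outside the classes and satisfy $z\geq x$ on the classes with more than one element.

\begin{lemma}\label{lem:walk}
Let a family of $N$ classes be homogeneous for $c$, and let $x$ be an adapted vertex. There is a walk of waste at most $2^{N+1}$ from $x$ to an adapted vertex $x'$ whose pattern is optimal for $c$. It changes only variables in the classes, and $c^Tx'\geq c^Tx$.
\end{lemma}

We choose the entering class by the parametric rule of Gass and Saaty \cite{gs-55}. Setting finished variables aside and charging one pivot to each of them is the accounting of the marking arguments for transportation polytopes in \cite{bdfm-14,bdf-18}.

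\begin{proof}
We first define a \emph{run}. Take a nonbasic class $q$ whose reduced cost violates optimality, and let $\mathcal T$ consist of $q$ and the basic classes. If $q$ is open, raise one of its variables from $0$. If it is full, lower one from $1$. This pivot increases $c^Tx$. Suppose it ends with a variable arriving at $1$ whose class still has a variable at $0$. Then raise that variable next. By homogeneity, every class of $\mathcal T$ moves in the same direction as before, and $c^Tx$ increases again. Continue in this way as long as possible.

The run ends when a decreasing class $p\in\mathcal T$ becomes open or an increasing class $p\in\mathcal T$ becomes full. The new vertex is adapted, with basic classes $\mathcal T\setminus\{p\}$. In a run, every pivot but the last brings a variable to $1$, and only the first can move a variable away from $1$. So a run has waste at most $2$.

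It remains to choose $q$ so that no set $\mathcal T$ occurs twice. Fix representatives, and let $\tilde c\in\R^N$ be their costs. Choose $\tilde c^{\,0}\in\R^N$ in general position such that the initial pattern is strictly optimal for it. We maintain a value $\lambda_0$, initially $0$, such that for these representatives the current pattern is optimal for $\tilde c^{\,0}+\lambda\tilde c$ for all $\lambda$ slightly above $\lambda_0$.

If this holds for all $\lambda>\lambda_0$, the pattern is optimal for $c$ and we stop. Otherwise, let $\lambda_1$ be the largest value for which it holds. By general position, exactly one nonbasic class $q$ has reduced cost zero at $\lambda_1$. This class violates optimality for $c$, and we perform its run.

At $\lambda_1$ all classes of $\mathcal T$ have reduced cost zero, so the change of basis leaves the reduced costs at $\lambda_1$ as they were. Outside $\mathcal T$ they are nonzero and have the correct signs. The class $p$ also has the correct sign for $\lambda>\lambda_1$, because moving it back would reverse a direction that increases $\tilde c$. So we can continue with $\lambda_1$ in place of $\lambda_0$.

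The determinant of the representatives of $\mathcal T$, with last row $\tilde c^{\,0}+\lambda\tilde c$, is a nonconstant affine function of $\lambda$ that vanishes at $\lambda_1$. Thus $\mathcal T$ determines $\lambda_1$. Since these values increase strictly, there are at most $2^N$ runs.
\end{proof}

\subsection{Gaining a constant fraction of an objective}

We now choose the classes. They could be used up before the objective has gained much, so we attach a price to their use.

\begin{lemma}\label{lem:fraction}
For all $m$ and $s$ there are $\beta>0$ and $W$ with the following property. Let $x$ be a vertex, let $y\in Q$, and let $S$ be a set of at most $s$ indices such that $x_i\leq y_i\in\{0,1\}$ for all $i\notin S$. Let $c\in\R^n$ satisfy $\Delta:=c^T(y-x)>0$. Then a walk of waste at most $W$ leads from $x$ to a vertex $x'$ with $c^T(x'-x)\geq\beta\Delta$. It changes only variables with $i\in S$ or $x_i<y_i$.
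\end{lemma}

\begin{proof}
Let $S'$ consist of $S$ and the fractional coordinates of $x$. Let $U'$ be the set of $i\notin S'$ with $x_i=0$ and $y_i=1$. Outside $S'\cup U'$, the points $x$ and $y$ agree. The vectors
\[
w_0=(0,-\Delta),\qquad w_i=(y_i-x_i)(a_i,c_i)\quad(i\in S'\cup U')
\]
sum to zero. Apply Lemma \ref{lem:caps} to them with $D=m+1$.

Let $\gamma$ be the constant of Proposition \ref{prop:same} for the determinants that define homogeneity of at most $K+s+m$ classes. Put
\[
\rho=\frac{\gamma\kappa}{16D},\qquad R=\frac2\rho,\qquad\alpha=\frac{\rho}{1+R},\qquad\beta=\frac{\alpha}{2+R}.
\]
Define $c'$ by $c'_i=Rc_i/\Delta-\|w_i\|$ for $i\in U'$, and $c'_i=Rc_i/\Delta$ otherwise. Choose $Y_k\subseteq G_k\cap U'$, with at least a $\gamma$-fraction of its weight, such that the nonempty $Y_k$ and the singletons of $S'$ form a family that is homogeneous for $c'$. Let $x'$ be the vertex given by Lemma \ref{lem:walk}. With $Y=\bigcup_kY_k$, write
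\[
p=c^T(x'-x)/\Delta,\qquad q=\sum_{i\in Y}x'_i\|w_i\|.
\]
The walk does not decrease $c'$, so $q\leq Rp$. We must show $p\geq\beta$, and we may assume $p\leq\alpha$.

The vector $r=-\alpha w_0-\sum_{i\in Y}x'_iw_i$ has $\|r\|\leq\alpha+Rp\leq\rho$. Assign capacity $1-x'_i$ to $i\in Y$, capacity $1$ to $S'\cup\{0\}$, and capacity $0$ to all other indices. In each cap, the weighted capacity is at least $\gamma\kappa-q\geq\gamma\kappa/2=8D\rho$. Write $r=\sum_it_iw_i$ as in Lemma \ref{lem:caps}, and put
\[
z_i=x'_i+t_i\ \ (i\in Y),\qquad z_i=x_i+t_i(y_i-x_i)\ \ (i\in S'),\qquad z_i=x_i\ \text{ otherwise}.
\]
Then $\sum_i(z_i-x_i)(a_i,c_i)=-(\alpha+t_0)w_0$. So $z\in Q$ and $c^T(z-x)\geq\alpha\Delta$. By Lemma \ref{lem:opt},
\[
0\ \geq\ c'^T(z-x')\ \geq\ R(\alpha-p)-\frac{\|r\|}{\rho}\ \geq\ R(\alpha-p)-\frac R2(\alpha+Rp).
\]
This rearranges to $p\geq\beta$.
\end{proof}

The vertex $x'$ again satisfies $x'_i\leq y_i$ for $i\notin S$, so the lemma can be applied repeatedly with the same $y$, $S$ and $c$.

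\section{The graph diameter for sections of cubes}

This section proves Theorem \ref{thm:cube}. Fix distinct vertices $u,v$ of $Q$, and reflect variables so that $u\leq v$. Let $S_0$ be the set of the at most $2m$ coordinates that are fractional in $u$ or $v$, and let $U=\{i:u_i=0,\ v_i=1\}$. No variable outside $S_0\cup U$ will ever change.

We begin with an outline. We reserve a set $H\subseteq U$ that forms a single homogeneous family. By Lemma \ref{lem:fraction}, we can bring almost all the weight of the other variables to $1$ without touching $H$. Many variables may be left, but their total weight is tiny. We raise them to $1$ in a bounded number of batches, using a small part of $H$ to balance the equations. Then only the reserved family remains, and Lemma \ref{lem:walk} takes us to $v$. A leftover column need not be homogeneous with the whole reserve. For this reason $H$ consists of several parts, and every column is compatible with most of them.

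\subsection{The reserve}

The vectors $w_i=(v_i-u_i)a_i$ sum to zero. At least $m+1$ of them are nonzero, so they span $\R^m$. Apply Lemma \ref{lem:caps} with $D=m$, and keep its norm, caps and constants $K,\kappa$ for the rest of the section. Note that $w_i=a_i$ for $i\in U$.

Choose numbers $\omega_i\in[\|a_i\|,2\|a_i\|]$ that are algebraically independent together with the entries of $A$, and put $\hat a_i=(a_i,-\omega_i)\in\R^{m+1}$. Let $c^*$ be an objective whose unique maximizer over $Q$ is $v$. We use the following constants, which depend only on $m$:
\begin{gather*}
s=2m+K,\qquad N=K+s+m,\qquad T=3^N,\qquad \ell=1+s+m(T+1),\\
L=2^{\ell+m+1},\qquad F=2L+1,\qquad J=(L+1)\bigl(1+3^{(T+1)2^{N+1}}\bigr).
\end{gather*}

Let $Z\subset\R^{m+1}$ be finite. Consider determinants whose $m+1$ columns are some vectors of $Z$ together with vectors $\hat a_i$ from distinct classes of a family. We call the family \emph{compatible} with $Z$ if the sign of each such determinant does not depend on the choice of the indices $i$ within their classes.

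\begin{lemma}\label{lem:select}
There is a $\gamma=\gamma(m)\in(0,1]$ with the following property. Let $|S|\leq s$, and let $X_{jk}\subseteq U\setminus S$ be disjoint nonempty sets, where $1\leq j\leq F$ and $k$ takes at most $K$ values. There are subsets $Y_{jk}\subseteq X_{jk}$, each with at least a $\gamma$-fraction of the weight, such that:
\begin{enumerate}
\item[(i)] The $Y_{jk}$ and the singletons of $S$ form a family that is homogeneous for $c^*$.
\item[(ii)] For every $Z\subset\R^{m+1}$ with $|Z|\leq\ell$, the family $(Y_{jk})_k$ is compatible with $Z$ for all but at most $L$ values of $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\leq p\leq m+1$, let $M=\binom{m+1}{p}$ be the dimension of $\bigwedge^p\R^{m+1}$. Choose $M$ distinct values of $j$, and for each of them $p$ distinct values of $k$. Taking one vector $\hat a_i$ from each chosen set $X_{jk}$ gives $M$ wedge products, one for each $j$. Their determinant is an integer polynomial in the entries of the $\hat a_i$. It is not the zero polynomial, as it equals $\pm1$ on the coordinate wedges. By algebraic independence it does not vanish on our vectors.

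Apply Proposition \ref{prop:same} to the points $(a_i,\omega_i,c^*_i)$, with all these polynomials and the determinants required for (i). Only finitely many lists of polynomials arise for a given $m$, so $\gamma$ depends only on $m$.

For (ii), fix $m+1-p$ vectors of $Z$. If they are dependent, all determinants containing them vanish. Otherwise, taking the determinant with them defines a nonzero linear functional $\phi$ on $\bigwedge^p\R^{m+1}$. Suppose that the sign of $\phi$ is not constant on the wedges from some $p$ classes of the $j$-th family. Then a convex combination of two such wedges lies in $\ker\phi$.

If this happened for $M$ values of $j$, we would obtain $M$ vectors in a hyperplane, with determinant zero. But by multilinearity this determinant is a convex combination of nonzero numbers of the same sign. So each of the at most $2^\ell$ subsets of $Z$ excludes fewer than $M\leq2^{m+1}$ values of $j$.
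\end{proof}

Given $\theta\in(0,1]$, define
\[
\tau=\frac{\theta^2}{48mFK},\qquad\rho=\frac{\tau}{16m},\qquad R=\frac{13}{\rho},\qquad\Gamma=6R^T,\qquad\eta=\frac{\rho}{3m\Gamma^J}.
\]
Let $\theta_0=\gamma\kappa/(2F)$, and let $\theta_{l+1}$ be the value of $\eta$ for $\theta=\theta_l$. There are at most $K$ caps, so one of the $K+1$ intervals $(\theta_{l+1},\theta_l)$ with $0\leq l\leq K$ does not contain the largest weight of any cap. Fix $\theta=\theta_l$ for such an $l$.

Every cap is now either \emph{coarse}, meaning that it has an element of weight at least $\theta$, or \emph{fine}, meaning that all its weights are at most $\eta$. All constants come from a finite list that depends only on $m$. Let $S$ consist of $S_0$ and one element of weight at least $\theta$ from each coarse cap. Then $|S|\leq s$.

\begin{lemma}\label{lem:reserve}
There are a point $y\in Q$ with $u\leq y\leq v$, and a partition of $U\setminus S$ into a set $E$ and classes $H_{jk}$, where $1\leq j\leq F$ and $k$ ranges over the fine caps, with the following properties. Write $H_j=\bigcup_kH_{jk}$ and $H=\bigcup_jH_j$.
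\begin{enumerate}
\item[(a)] The classes $H_{jk}$ satisfy (i) and (ii) of Lemma \ref{lem:select}, and their elements have weight at most $\eta$.
\item[(b)] We have $y=0$ on $H$. We have $y=1$ on $E$, except for at most $m$ indices of weight at most $\eta$.
\item[(c)] Let $x\in[0,1]^n$ and $j$ satisfy $\sum_{i\in H_j}\omega_ix_i\leq\rho$, and let $\|r\|\leq\rho$. Then $r=Ag$ for a vector $g$ supported on $S\cup H_j$ such that $0\leq y+g\leq1$ on $S$, $0\leq g\leq1-x$ on $H_j$, and $\sum_{i\in H_j}\omega_ig_i\leq2\|r\|/\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
A fine cap $G_k$ has at most $2m$ elements in $S$, and $(2m+F)\eta\leq\kappa/2$. So we can greedily choose $F$ disjoint sets $X_{jk}\subseteq G_k\setminus S$ of weight at least $\kappa/(2F)$. Lemma \ref{lem:select} gives subsets $Y_{jk}$ of weight at least $\theta$. Choose $Y'_{jk}\subseteq Y_{jk}$ of weight between $\tau$ and $2\tau$. Let $Y$ and $Y'$ be the respective unions.

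Put $t'_i=1$ on $Y'$, $t'_i=\tau/\theta$ on $S$, and $t'_i=0$ elsewhere. Then
\[
\Bigl\|\sum_it'_iw_i\Bigr\|\leq2\tau FK+\frac\tau\theta\leq\frac{\theta}{16m}.
\]
Assign capacity $1/2$ to $S$, capacity $1$ to $Y\setminus Y'$, and capacity $0$ elsewhere. Every cap has weighted capacity at least $\theta/2$. By Lemma \ref{lem:caps}, some $t''\geq0$ within these capacities satisfies $\sum_it''_iw_i=-\sum_it'_iw_i$. Take a basic solution, so that at most $m$ of the $t''_i$ lie strictly between their bounds.

Let $t=t'+t''\in[0,1]^n$ and $y_i=v_i-t_i(v_i-u_i)$. Then $y\in Q$. Put $H_{jk}=\{i\in Y_{jk}:t_i=1\}$, which contains $Y'_{jk}$, and let $E=U\setminus(S\cup H)$. Properties (a) and (b) follow.

For (c), assign capacity $\tau/\theta$ to $S$, capacity $1-x_i$ to $i\in H_j$, and capacity $0$ elsewhere. Coarse caps have weighted capacity at least $\tau$, and fine caps at least $\tau-\rho\geq8m\rho$. Write $r=\sum_i\sigma_iw_i$ as in Lemma \ref{lem:caps}, and put $g_i=\sigma_i(v_i-u_i)$. On $S$ we have $\sigma_i\leq t_i$, so $y_i\leq y_i+g_i\leq v_i$. The last inequality in (c) follows from $\omega_i\leq2\|a_i\|$.
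\end{proof}

\subsection{Absorbing a set of variables}

We measure how much of $E$ is unfinished, and how much of $H$ has been used, by
\[
e(x)=\sum_{i\in E}\omega_i(1-x_i)+\sum_{i\in H}\omega_ix_i .
\]
By Lemma \ref{lem:reserve}(b), $e(y)\leq2m\eta$.

Fix $j$ and a set $X\subseteq U\setminus(S\cup H_j)$. For $0\leq t\leq T$, let $c^t$ be the objective with
\[
c^t_i=R^t\omega_i\ \ (i\in X),\qquad c^t_i=-\omega_i\ \ (i\in H_j),\qquad c^t_i=0\ \text{ otherwise}.
\]
An \emph{absorbing family} for $(j,X)$ consists of the singletons of $S$, the classes $H_{jk}$, and a partition of $X$ into at most $m$ classes, and is homogeneous for each of $c^0,\dots,c^T$. It has at most $N$ classes.

Unlike Lemma \ref{lem:fraction}, the next lemma finishes its task completely. We increase the reward for $X$ until the optimal pattern stops reacting.

\begin{lemma}\label{lem:absorb}
Let $x$ be adapted to an absorbing family for $(j,X)$ and agree with $v$ outside $S\cup U$. Let $2m\eta\leq\epsilon\leq\rho/\Gamma$, and suppose that $e(x)\leq\epsilon$ and $\sum_{i\in X}\omega_i(1-x_i)\leq\epsilon$.

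Then a walk of waste at most $(T+1)2^{N+1}$ leads to an adapted vertex $x'$ with $x'=1$ on $X$ and $e(x')\leq\Gamma\epsilon$. It changes only variables in $S\cup H_j\cup X$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:walk} with $c^0,\dots,c^T$ in turn, and let $x^0,\dots,x^T$ be the resulting vertices. Increasing the objective $c^t$ is the same as decreasing
\[
\Psi_t(z)=R^t\sum_{i\in X}\omega_i(1-z_i)+\sum_{i\in H_j}\omega_iz_i .
\]
We have $\Psi_0(x)\leq2\epsilon$, and $\Psi_{t+1}\leq R\Psi_t$ on $Q$. By induction,
\begin{equation}\label{eq:use}
\sum_{i\in H_j}\omega_ix^t_i\ \leq\ \Psi_t(x^t)\ \leq\ 2R^t\epsilon\ \leq\ \rho .
\end{equation}

There are at most $3^N=T$ patterns, so $x^t$ and $x^{t'}$ have the same pattern for some $t<t'$. Reduced costs are linear in the objective, and $c^{t+1}$ is a convex combination of $c^t$ and $c^{t'}$. Hence the pattern of $x^t$ is also optimal for $c^{t+1}$. We claim that $x^t=1$ on $X$.

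Suppose instead that $x^t_p<1$ for some $p\in X$. Define $z\in\R^n$ by
\[
z=y\text{ on }S,\qquad z=1\text{ on }X\setminus\{p\},\qquad z_p=1+\epsilon/\omega_p,\qquad z=x^t\text{ elsewhere}.
\]
The points $y$ and $z$ differ only on $E\cup H$. There we compare both with the vector that is $1$ on $E$ and $0$ on $H$. This gives
\[
\|b-Az\|\ \leq\ e(y)+e(x)+\sum_{i\in X}\omega_i(z_i-x_i)+\sum_{i\in H_j}\omega_ix^t_i\ \leq\ 4\epsilon+2R^t\epsilon\ \leq\ 6R^t\epsilon\ \leq\ \rho .
\]
Let $g$ be given by Lemma \ref{lem:reserve}(c) for the point $x^t$ and $r=b-Az$. Then $g'=z+g-x^t$ lies in $\ker A$ and vanishes outside the classes.

We check the sign conditions of Lemma \ref{lem:opt}. The vector $g'$ is nonnegative on $H_j\cup X$, and the remaining classes are singletons. All coordinates of $x^t+g'$ other than the $p$-th lie in $[0,1]$, and the class of $p$ is not full. So the conditions hold, and $(c^{t+1})^Tg'\leq0$. On the other hand,
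\[
(c^{t+1})^Tg'\ \geq\ R^{t+1}\epsilon-\frac{12R^t\epsilon}{\rho}\ >\ 0 .
\]
This contradiction shows that $x^t=1$ on $X$.

We end the walk at $x'=x^t$. By \eqref{eq:use}, $e(x')\leq e(x)+\epsilon+2R^t\epsilon\leq\Gamma\epsilon$.
\end{proof}

\subsection{The walk for the proof of Theorem \ref{thm:cube}}

We always write $x$ for the current vertex, starting with $x=u$.

\medskip
\noindent\textbf{Step 1: Almost all of $E$.}
Apply Lemma \ref{lem:fraction} repeatedly with the point $y$, the objective $\sum_{i\in E}\omega_ix_i$, and the exceptional set consisting of $S$ and the fractional coordinates of $y$. This set has at most $s+m$ elements. The gap in the objective is at most $2$ at the start and shrinks by a factor $1-\beta$ each time. We stop when it is at most $\eta$, which takes at most $\lceil\beta^{-1}\ln(2/\eta)\rceil$ applications. The variables in $H$ are still $0$, and so
\[
e(x)\leq e(y)+\eta\leq3m\eta .
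\]

\medskip
\noindent\textbf{Step 2: The rest of $E$.}
For a set $X$ of at most $m$ indices, let
\[
Z(X)=\{(0,\dots,0,1)\}\cup\{(a_i,0):i\in S\}\cup\{(a_i,R^t\omega_i):i\in X,\ 0\leq t\leq T\}.
\]
This set has at most $\ell$ elements. We say that $j$ \emph{suits} $X$ if the family $(H_{jk})_k$ is compatible with $Z(X)$. By Lemma \ref{lem:reserve}(a), all but at most $L$ values of $j$ suit any given $X$. If $j$ suits a set $X\subseteq U\setminus(S\cup H_j)$, then the classes $H_{jk}$ and the singletons of $S\cup X$ form an absorbing family. Here the vector $(0,\dots,0,1)$ accounts for the $m\times m$ determinants.

We perform $L+1$ rounds, each consisting of two parts.

\begin{enumerate}
\item Let $X$ be the set of fractional variables outside $S$. Choose a $j$ that suits $X$ and was not chosen in an earlier round. This is possible because $F=2L+1$. The variables of $H_j$ are still $0$. Raise $X$ to $1$ by Lemma \ref{lem:absorb}. Afterwards all fractional variables lie in $S\cup H_j$, at most one in each class.

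\item Consider the $i\in E$ with $x_i=0$ for which $j$ suits $\{i\}$. Each has an absorbing family for $(j,\{i\})$. Sort these indices into batches by the signs, for $c^0,\dots,c^T$, of all determinants of that family in which column $i$ occurs. There are at most $3^{(T+1)2^{N+1}}$ batches. Each batch, taken as a single class, forms an absorbing family with the $H_{jk}$ and the singletons of $S$. Raise the batches to $1$ one after another by Lemma \ref{lem:absorb}. After each batch the fractional variables again lie in $S\cup H_j$, so the vertex is adapted to the next family.
\end{enumerate}

Lemma \ref{lem:absorb} is used at most $J$ times. In its $l$-th application we take $\epsilon=3m\eta\,\Gamma^{l-1}$. This is at most $\rho/\Gamma$ by the choice of $\eta$, and $e(x)\leq\epsilon$ by induction. The set to be raised lies either in $E$, or it consists of at most $m$ elements of $H$. Its sum $\sum\omega_i(1-x_i)$ is at most $e(x)$ in the first case and at most $2m\eta$ in the second. So the hypotheses of the lemma hold throughout.

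For each $i\in E$, at least one of the $L+1$ chosen values of $j$ suits $\{i\}$. A variable of $E$ that equals $1$ between two applications of the lemma never changes again. Hence $x=1$ on $E$ at the end of Step 2.

\medskip
\noindent\textbf{Step 3: The reserve.}
Now $x$ agrees with $v$ outside $S\cup H$. It is adapted to the family of all $H_{jk}$ and the singletons of $S$, which is homogeneous for $c^*$. Lemma \ref{lem:walk} leads, with waste at most $2^{FK+s+1}$, to a vertex $x'$ whose pattern is optimal for $c^*$. Since $v=1$ on $H$, Lemma \ref{lem:opt} applies to $v-x'$ and gives $(c^*)^Tv\leq(c^*)^Tx'$. Therefore $x'=v$.

\medskip
The waste of each of the three steps is bounded in terms of $m$. Together with Proposition \ref{prop:generic}, this proves Theorem \ref{thm:cube}. \qed

\section{The graph diameter for sections of products of simplices}

Any two vertices lie in a common face that is a section of a cube. It remains to verify this and to compare $\delta$ with the Hirsch bound.

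\begin{lemma}\label{lem:face}
Let $u,v$ be vertices of an $m$-section $P$ of a product of simplices. They lie in a face of $P$ that is affinely isomorphic to a $3m$-section of a cube, in which they differ in at most $\delta(u,v)+6m$ coordinates.
\end{lemma}

\begin{proof}
A vertex of $P$ lies in a face of the product of dimension at most $m$. So its support has one element in every group, and at most $m$ further elements. Call a group \emph{split} if $u$ or $v$ has at least two positive entries in it. At most $2m$ groups are split, and together they contain at most $6m$ elements of the two supports.

Consider the face of $P$ on which all variables outside the two supports vanish. A group that is not split contributes a constant if $u$ and $v$ agree on it, and one coordinate in $[0,1]$ otherwise. We keep the variables of the split groups as coordinates in $[0,1]$, and add the at most $2m$ equations of these groups to $Ax=b$.
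\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
By Lemma \ref{lem:face} and Theorem \ref{thm:cube}, the upper bound holds with $C(m)=C_0(3m)+6m$.

The supports of two adjacent vertices have a union of size at most $n+m+1$. In a non-degenerate section, each edge therefore brings only one new element into the support. Every group that is not split and on which $u$ and $v$ differ requires such an element. There are at least $\delta(u,v)-2m$ of these groups.
\end{proof}

\begin{lemma}\label{lem:facets}
Let an $m$-section of a cube have dimension $d$ and $f$ facets. Then any two vertices satisfy $\delta(u,v)\leq f-d+m$.
\end{lemma}

\begin{proof}
Delete the coordinates that are constant on the section, and suppose that $n'$ remain. At a relative interior point they are all fractional, so $d\geq n'-m$.

The vertex $v$ lies on at least $d$ facets, and these are given by bounds on distinct coordinates. At most $n'-\delta(u,v)$ of those coordinates have $u_i=v_i$. Hence at least $\delta(u,v)-m$ facets contain $v$ but not $u$. At least $d$ other facets contain $u$.
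\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hirsch}]
Let $u,v$ be vertices, and let the face from Lemma \ref{lem:face} have dimension $d'$ and $f'$ facets. Passing from a polytope to one of its facets lowers the dimension by one and the number of facets by at least one. So $f'-d'\leq f-d$. Theorem \ref{thm:cube} and Lemma \ref{lem:facets}, applied to this face, give
\[
\dist(u,v)\ \leq\ f'-d'+3m+C_0(3m)\ \leq\ f-d+C(m).\qedhere
\]
\end{proof}

\end{document}
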